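\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\bT}{\mathbf T}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ret}{{\rm Re}\,}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\up}{{\rm up}}
\newcommand{\low}{{\rm low}}

\begin{document}

\begin{center}
{\Large\bf Toeplitz eigenvalues from the corners of the inverse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
We locate the individual eigenvalues of large non-Hermitian Toeplitz matrices whose symbol has one singular point. For a power singularity we obtain a formula that is uniform in the index and accounts for all but a bounded number of eigenvalues, together with a formula for the eigenvectors. This proves the conjecture of Dai, Geary, and Kadanoff on Fisher-Hartwig matrices in the bulk of the spectrum, where it was known for Hessenberg matrices, and shows how the conjecture must be corrected near the singular point. We also determine the inner eigenvalues for symbols with a jump.

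\smallskip
MSC 2020: Primary 47B35; Secondary 15A18, 15B05

Keywords: Toeplitz matrix, eigenvalue asymptotics, Fisher-Hartwig symbol
\end{quote}

\section{Introduction}

Consider the $n\times n$ Toeplitz matrix whose $k$th diagonal carries the number $8\sqrt2/(\pi(4k+1)(4k+5))$. For $n=4$ it is
\begin{equation}
\frac{8\sqrt2}{\pi}\begin{pmatrix}
1/5&-1/3&1/21&1/77\\
1/45&1/5&-1/3&1/21\\
1/117&1/45&1/5&-1/3\\
1/221&1/117&1/45&1/5
\end{pmatrix}.\label{T4}
\end{equation}
As $n$ grows, the eigenvalues line up along the loop $2\sin(\theta/2)e^{-3i(\theta-\pi)/4}$, $0\le\theta\le2\pi$. They keep to its inner side, at a distance that is large compared with their spacing. We want to know where each of them lies.

For a bounded function $a$ on the unit circle $\bT$ with Fourier coefficients $a_k$, put $T_n(a)=(a_{j-k})_{j,k=0}^{n-1}$. Matrix (\ref{T4}) comes from the case $\alpha=1/2$, $\beta=-3/4$ of the pure Fisher-Hartwig symbol
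\begin{equation}
a(t)=(2-t-1/t)^\alpha(-t)^\beta,\qquad
a(e^{i\theta})=\Big(2\sin\frac\theta2\Big)^{2\alpha}e^{i\beta(\theta-\pi)}.\label{FH}
\end{equation}
The limiting distribution of the eigenvalues for symbols with one singularity was studied by Widom \cite{Wi} and by Basor and Morrison \cite{BM}. In 2009, Dai, Geary, and Kadanoff \cite{DGK} turned to individual eigenvalues. On numerical and heuristic grounds they conjectured that for $0<\alpha<-\beta<1$, with a suitable numbering,
\begin{equation}
\lambda_j\approx a\big(n^{(2\alpha+1)/n}e^{2\pi ij/n}\big),\label{conj}
\end{equation}
and that the eigenvectors look like a geometric sequence plus a multiple of $k^{-2\alpha-1}$. See also \cite{Ka}.

Bogoya, B\"ottcher, and Grudsky \cite{BBG} proved (\ref{conj}) for the inner eigenvalues on the line $\beta=\alpha-1$. The eigenvectors and the extreme eigenvalues in that case are treated in \cite{BBGM} and \cite{BGM}. On this line $T_n(a)$ is a Hessenberg matrix, and its characteristic polynomial is essentially a Taylor coefficient of $1/(t(a(t)-\lambda))$. Off the line there is no such formula, and to our knowledge the conjecture has remained open. The results of \cite{SL,DIK,Ws} concern real symbols, for which the mechanism is different.

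We prove the conjecture in its whole range of parameters and beyond. Let $\alpha>0$, $-1<\beta<0$, and $\alpha+\beta\notin\mathbf Z$. Then all eigenvalues, apart from a bounded number of size $O(n^{-2\alpha})$, are simple and satisfy
\begin{equation}
\lambda_j=a\big(m_j^{(2\alpha+1)/n}e^{2\pi ij/n+O(1/n)}\big),\qquad m_j=\min(j,n+1-j),\label{res}
\end{equation}
uniformly in $j$. Thus (\ref{conj}) is right when $m_j$ is of order $n$, while near the singular point the base $n$ has to be replaced by $m_j$. We also compute the $O(1/n)$ term.

The method has a point in common with the paper \cite{BFGM} of B\"ottcher, Fukshansky, Garcia, and Maharaj. They change a Toeplitz matrix in its corners and express the quotient of the determinants through the corners of the inverse, which they get from its extreme columns. Here we view $T_n(a)-\lambda I$ as a modification, at the border, of a matrix $T_{n+1}(c)$ that stays invertible when $\lambda$ crosses the curve $a(\bT)$. The eigenvalues are the points at which the limit of the first column of $T_{n+1}^{-1}(c)$ is balanced by the small entry in the lower left corner.

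Section \ref{S2} contains the exact formulas, and Section \ref{S3} estimates the first column uniformly in a parameter. In Section \ref{S4} we prove (\ref{res}) for a general class of symbols and describe the eigenvectors. Section \ref{S5} deals with a jump, which includes (\ref{FH}) with $\alpha=0$. For that case Lee, Dai, and Bettelheim \cite{LDB} derived an expansion in $(\log n)/n$ and $1/n$ by a formal use of Fisher-Hartwig asymptotics. We prove a law of this form, using the corner entry computed in \cite{BFGM}.

\section{The first column of the inverse}\label{S2}

Throughout, $N=n+1$ and $e_0=(1,0,\ldots,0)^\top$. We identify a vector $x$ with the polynomial $x(t)=\sum x_kt^k$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g=O(f)$.

The first lemma is a version of Heine's formula for orthogonal polynomials. Division by a root of the symbol is also a standard step in the Hermitian theory \cite{SL}.

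\begin{lem}\label{L1}
Let $b,c\in L^\infty$, let $T_N(c)$ be invertible, and put $x=T_N^{-1}(c)e_0$.

{\rm(a)} If $tb(t)=c(t)$, then $\det T_n(b)=(-1)^nx_n\det T_N(c)$.

{\rm(b)} If $tb(t)=(1-t/\zeta)c(t)$, then
\[\det T_n(b)=(-\zeta)^{-n}x(\zeta)\det T_N(c).\]
If in this case $x(\zeta)=0$, then $x(t)/(1-t/\zeta)$ is a nonzero null vector of $T_n(b)$.
\end{lem}

{\em Proof.} Part (a) is Cramer's rule. For (b), let $B$ be the $N\times n$ matrix of multiplication by $1-t/\zeta$. Then
\[T_N(c)\,(B\;\;x)=\begin{pmatrix}*&1\\T_n(b)&0\end{pmatrix}.\]
Since $x-x(\zeta)e_0$ lies in the range of $B$, we have $\det(B\;\;x)=x(\zeta)\det(B\;\;e_0)=x(\zeta)\zeta^{-n}$. Both assertions follow. $\;\square$

\medskip
Points near $\bT$ will be written as
\[t=e^{iw}=e^{\rho+i\theta},\qquad w=\theta-i\rho,\quad 0\le\theta\le2\pi,\]
and we put $\an\theta=\min(\theta,2\pi-\theta)$. On the positive axis a function $F$ may have two values, $F^\up$ for $\theta=0$ and $F^\low$ for $\theta=2\pi$. Its jump is $[F]=F^\up-F^\low$.

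Let $r$ be a positive piecewise linear function on $[0,2\pi]$ with $r(0)=r(2\pi)$, and let $\cR$ be the slit region $|\rho|\le r(\theta)$. We consider symbols
\begin{equation}
c(t)=(-t)^\gamma e^{h(t)},\qquad |\Ret\gamma|<1/2,\label{c}
\end{equation}
where $(-t)^\gamma=e^{i\gamma(w-\pi)}$. The function $h$ is assumed to be continuous on $\cR$, analytic in its interior, and H\"older continuous on all of $\bT$. Put $h_+=\sum_{k\ge0}h_kt^k$, $h_-=\sum_{k<0}h_kt^k$, and
\[c_+=(1-t)^\gamma e^{h_+},\qquad c_-=(1-1/t)^{-\gamma}e^{h_-}.\]
These two functions are analytic inside and outside $\bT$, respectively, and $c_+c_-=c$ continues each of them to $\cR\setminus\{1\}$. Define
\[u_0=e^{h_+(1)-h_-(1)},\qquad U=\frac{c_+}{u_0c_-}.\]
Cauchy's formula for $h_-$ gives
\begin{align}
\log U(z)={}&\gamma\log(2-z-1/z)+h(z)-h(1)\nonumber\\
&+\frac1{\pi i}\int_\bT\left(\frac{h(t)-h(z)}{t-z}-\frac{h(t)-h(1)}{t-1}\right)dt.\label{U}
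\end{align}

Let $\Sigma_\pm$ consist of the curve $\rho=\pm r(\theta)$, traversed counterclockwise, and the segment from $1$ to $e^{\pm r(0)}$. On the curves define measures by
\[d\mu_+=\frac{t^{-N}U^{-1}\,dt}{2\pi i},\qquad d\mu_-=\frac{t^NU\,dt}{2\pi i}.\]
On the segments use the same formulas with the jumps $[U^{-1}]$ and $[U]$.

The coupled equations below are those of the classical Wiener-Hopf treatment of finite sections \cite{HF}. Moving such equations onto cuts is a familiar device in the study of orthogonal and predictor polynomials \cite{MMS,CK}.

\begin{lem}\label{L2}
Let $T_N(c)x=se_0$ with $s\in\{0,1\}$. Write $cx=y_-+t^Ny_+$, where $y_-$ contains only powers $t^k$ with $k\le0$ and $y_+$ only powers with $k\ge0$. Put $\ph=y_-/c_-$ and $\psi=u_0y_+/c_+$. Then, for $|z|>1$ and $|z|<1$, respectively,
\begin{equation}
\ph(z)=s+\int\frac{\psi(t)\,d\mu_-(t)}{t-z},\qquad
\psi(z)=-\int\frac{\ph(t)\,d\mu_+(t)}{t-z}.\label{sys}
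\end{equation}
These formulas continue $\ph$ and $\psi$ to the interior of $\cR$, and
\begin{equation}
c_+(z)x(z)=\ph(z)+z^NU(z)\psi(z)\ \text{ there},\qquad u_0x_n=\int\ph\,d\mu_+.\label{col}
\end{equation}
\end{lem}

{\em Proof.} The function $cx$ is H\"older continuous except for a possible jump at $1$. Hence $y_\pm$ have at most a logarithmic singularity at $1$, and they are bounded if $\gamma=0$. Also $|c_\pm|\asymp|t-1|^{\pm\Ret\gamma}$ in $\cR$. Therefore all terms of
\[c_+x=\ph+t^NU\psi,\qquad u_0t^{-N}c_-x=t^{-N}U^{-1}\ph+\psi\]
are in $L^2(\bT)$. The left side of the first identity contains no negative powers, and $\ph(\infty)=s$. The left side of the second contains only negative powers, and its coefficient of $t^{-1}$ is $u_0x_n$. Taking the negative part of the first identity, and the nonnegative part and the coefficient of $t^{-1}$ of the second, we get (\ref{sys}) and the formula for $x_n$ with integrals over $\bT$. Now move $\bT$ to $\Sigma_\pm$, keeping the point $1$ fixed. This is allowed because the integrands are $O(|t-1|^{-1/2})$. The first identity extends from $\bT$ by analyticity. $\;\square$

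\section{The nearly tame case}\label{S3}

In this section $\gamma=0$, so $c$ is continuous on $\bT$. We allow $c$ to degenerate at $1$ on a small scale $\eps$. This uniformity is what will give access to the eigenvalues near the singular point.

Fix $p>0$, $0<\sigma<1$ with $\sigma\le p$, $L\ge1$, and $0<\kappa\le1/(4\pi)$. For $0<\eps\le\pi$, let $\cR(\kappa,\eps)$ be the region with $r(\theta)=\kappa(\eps+\an\theta)$. Put $J=1-c^\up/c^\low$. We assume that
\begin{equation}
|h'(t)|\le L\eps^{-\sigma}|t-1|^{\sigma-1}\quad\text{in }\cR(\kappa,\eps),\label{H1}
\end{equation}
and that there is a number $\omega$ with $1/L\le|\omega|\eps^p\le L$ such that, for $0<\rho\le\kappa\eps$,
\begin{equation}
|J(e^{\pm\rho})|\le L(\rho/\eps)^p,\qquad
\left|J(e^\rho)-\frac{2\pi i\,\omega\rho^p}{\Gamma(p+1)}\right|\le L(\rho/\eps)^{p+\sigma}.\label{H2}
\end{equation}
Constants may depend on $p,\sigma,L,\kappa$, but not on $c,\eps,N$.

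\begin{thm}\label{T1}
There is an $m_0$ such that $T_N(c)$ is invertible whenever $m:=N\eps\ge m_0$. The first column $x$ of its inverse satisfies
\begin{equation}
u_0x_n=\omega N^{-p-1}\big(1+O(m^{-\sigma})\big).\label{xn}
\end{equation}
If $z\in\cR(\kappa,\eps)$, $|z-1|\le L\eps$, and ${\rm dist}(z,\Sigma_\pm)\ge\eps/L$, then $\log U(z)=O(1)$ and
\begin{equation}
c_+(z)x(z)=1+O(m^{-\sigma})-\frac{\omega\,z^NU(z)}{N^{p+1}(1-z)}\big(1+O(m^{-\sigma})\big).\label{xz}
\end{equation}
\end{thm}

{\em Proof.} Integrate (\ref{H1}) along arcs of $\bT$ and along radii. This shows that $h$ has H\"older seminorm $O(\eps^{-\sigma})$ of order $\sigma$ on $\bT$, and that $|h(t)-h(1)|\lesssim(|t-1|/\eps)^\sigma$ in $\cR(\kappa,\eps)$. By Privalov's theorem, $h_+$ and $h_-$ have H\"older seminorm $O(\eps^{-\sigma})$ on $|t|\le1$ and $|t|\ge1$, respectively. Since $h_++h_-=h$, we get
\begin{equation}
|h_\pm(t)-h_\pm(1)|\lesssim(|t-1|/\eps)^\sigma,\qquad|\log U(t)|\lesssim(|t-1|/\eps)^\sigma\label{Hol}
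\end{equation}
in all of $\cR(\kappa,\eps)$.

On the outer segment $U^{-1}=u_0c_-^2/c$ and $c_-$ has no jump, so $[U^{-1}]=(U^{-1})^\up J$. Likewise $[U]=U^\up J$ on the inner segment. With $t=e^{\pm\rho}$ this yields, on the segments,
\begin{equation}
d\mu_+=\left(\frac{\omega\rho^p}{\Gamma(p+1)}+O\big((\rho/\eps)^{p+\sigma}\big)\right)e^{-n\rho}d\rho,\qquad
|d\mu_-|\lesssim(\rho/\eps)^pe^{-n\rho}d\rho.\label{seg}
\end{equation}
On the curves put $\an\theta=\eps v$. By (\ref{Hol}), the total variation of $\mu_\pm$ on them is, for $m\ge1$, at most a constant times
\begin{equation}
\eps\int_0^\infty\exp\big(C(1+v)^\sigma-\kappa m(1+v)\big)\,dv\lesssim\eps e^{-\kappa m}.\label{cur}
\end{equation}
The distance of the curves from $\bT$ is $\gtrsim\eps$. Consequently
\begin{equation}
\int|d\mu_\pm|\lesssim\eps m^{-p-1},\qquad\int\frac{|d\mu_\pm(t)|}{||t|-1|}\lesssim m^{-p}.\label{mass}
\end{equation}

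Let $T_N(c)x=se_0$. Denote by $\|\ph\|$ and $\|\psi\|$ the suprema over $|z|>1$ and $|z|<1$, which are finite. From (\ref{sys}) and (\ref{mass}),
\[\|\ph-s\|\lesssim m^{-p}\|\psi\|,\qquad\|\psi\|\lesssim m^{-p}\|\ph\|.\]
Let $m$ be large. If $s=0$, then $\ph=\psi=0$ and hence $x=0$. Thus $T_N(c)$ is invertible. If $s=1$, then
\begin{equation}
\|\ph-1\|\lesssim m^{-2p},\qquad\|\psi\|\lesssim m^{-p}.\label{sup}
\end{equation}
Inserting (\ref{seg}), (\ref{cur}), and (\ref{sup}) in $u_0x_n=\int\ph\,d\mu_+$ gives (\ref{xn}).

For $z$ as in the theorem, (\ref{sys}) and (\ref{mass}) give $\ph(z)=1+O(m^{-2p-1})$. The difference of $1/(t-z)$ and $1/(1-z)$ is $O(\rho/\eps^2)$ on the outer segment and $O(1/\eps)$ on the outer curve. Hence
\[\psi(z)=-\frac{u_0x_n}{1-z}+O(m^{-p-2}).\]
The first term on the right has modulus $\asymp m^{-p-1}$. So (\ref{xz}) follows from (\ref{col}) and (\ref{xn}). $\;\square$

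\section{The power singularity}\label{S4}

Let $a$ be continuous on $\bT$ and normalized by $a(1)=0$, and put $A(w)=a(e^{iw})$. Let $p>0$ and $0<\sigma<1$ with $\sigma\le p$. We impose three conditions.

\begin{itemize}
\item[(A1)] $A$ is continuous on a rectangle $0\le\Ret w\le2\pi$, $|{\rm Im}\,w|\le r_0$ and analytic inside it. There are nonzero constants $A_\pm$ such that, as $w\to0$ with $\Ret w>0$,
\begin{align*}
A'(w)&=pA_+w^{p-1}\big(1+O(|w|^\sigma)\big),\\
A'(2\pi-w)&=-pA_-w^{p-1}\big(1+O(|w|^\sigma)\big).
\end{align*}
\item[(A2)] $a$ maps $\bT$ one-to-one onto a curve that is traversed clockwise, $A'\ne0$ on $(0,2\pi)$, and $A_+/A_-$ is not a positive real number.
\item[(A3)] $K:=\Gamma(p+1)\big(A_+e^{-i\pi p/2}-A_-e^{i\pi p/2}\big)/(2\pi i)$ is not zero.
\end{itemize}

The last requirement in (A2) excludes a cusp. The opposite orientation is reached by transposing the matrices. After decreasing $r_0$ we have $|a(t)|\lesssim|t-1|^p$ and $|a'(t)|\lesssim|t-1|^{p-1}$ on the slit annulus, and
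\begin{equation}
[a](e^\rho)=\frac{2\pi iK\rho^p}{\Gamma(p+1)}+O(\rho^{p+\sigma})\qquad(\rho>0).\label{ja}
\end{equation}

Let $\Lambda_\kappa$ be the lens $0<\theta<2\pi$, $|\rho|\le\kappa\an\theta$. Define
\begin{equation}
q(t,\zeta)=\frac{a(t)-a(\zeta)}{t-\zeta},\qquad
c_\zeta(t)=\frac{t\,(a(t)-a(\zeta))}{1-t/\zeta}=-t\zeta\,q(t,\zeta).\label{cz}
\end{equation}

\begin{lem}\label{L3}
There is a $\kappa_0>0$ such that, for $t,\zeta\in\Lambda_{\kappa_0}$,
\[|q(t,\zeta)|\asymp(|t-1|+|\zeta-1|)^{p-1},\qquad|\partial_tq/q|\lesssim1/|t-1|.\]
In particular, $a$ is one-to-one on $\Lambda_{\kappa_0}$, with $|a(t)|\asymp|t-1|^p$ and $|a'(t)|\asymp|t-1|^{p-1}$. For $\zeta\in\Lambda_{\kappa_0}$, the function $c_\zeta$ has no zeros on $\bT$ and has winding number zero.
\end{lem}

{\em Proof.} Put $d=|t-1|+|\zeta-1|$, and first let $t,\zeta\in\bT$. If both points are close to $1$ and on the same side of it, then $|q|\asymp d^{p-1}$ follows by integrating $A'$. If they are on opposite sides, it follows from $|A_+\theta^p-A_-\theta'^p|\asymp\theta^p+\theta'^p$ for $\theta,\theta'>0$. The remaining pairs are covered by (A2) and compactness.

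The upper bound $|q|\lesssim d^{p-1}$ holds on a fixed lens. Indeed, if $|t-\zeta|$ is a small fraction of $d$ we integrate $a'$, and otherwise we use $|a(t)|\lesssim|t-1|^p$. On a thinner lens Cauchy's estimates then give
\[|\partial_tq|\lesssim d^{p-1}/|t-1|,\qquad|\partial_\zeta q|\lesssim d^{p-1}/|\zeta-1|.\]
Moving $t$ and $\zeta$ radially from $\bT$ within $\Lambda_{\kappa_0}$ therefore changes $q$ by $O(\kappa_0d^{p-1})$. This proves the estimates if $\kappa_0$ is small.

As $c_\zeta(1)\ne0$, the function $c_\zeta$ has no zeros on $\bT$, and its winding number does not depend on $\zeta$. If $\zeta$ is slightly outside $\bT$, then $a(\zeta)$ lies to the right of the curve, hence inside it. So $a-a(\zeta)$ has winding number $-1$, and $c_\zeta$ has winding number $0$. $\;\square$

\medskip
Let $U_\zeta$ be the function (\ref{U}) for $\gamma=0$ and $h=\log c_\zeta$, and put
\begin{equation}
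S(\zeta)=\frac{a(\zeta)(1-\zeta)}{K\,U_\zeta(\zeta)}.\label{S}
\end{equation}
By (\ref{U}), $S$ is analytic and has no zeros in the lens. We fix a branch of $\log S$. Another branch merely shifts the numbering below. Put $\theta_j=2\pi j/N$ and $m_j=\min(j,N-j)$.

\begin{thm}\label{T2}
Assume {\rm(A1)--(A3)}. There are constants $j_0$ and $C$ such that the following holds for all large $n$. For $j_0\le j\le N-j_0$, the matrix $T_n(a)$ has an algebraically simple eigenvalue $\lambda_j=a(\zeta_j)$ with
\begin{equation}
\zeta_j=\exp\left(i\theta_j+\frac{(p+1)\log N+\log S(e^{i\theta_j})+O(m_j^{-\sigma})}{N}\right).\label{main}
\end{equation}
The numerator in {\rm(\ref{main})} is $(p+1)\log m_j+O(1)$, and both error terms are uniform in $j$ and $n$. These eigenvalues are distinct. The other $2j_0-2$ eigenvalues have modulus at most $Cn^{-p}$.
\end{thm}

{\em Proof.} We use the following elementary fact. Given $\kappa',\delta>0$, every sufficiently small $\kappa$ has the property that
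\begin{equation}
\cR(\kappa,\eps)\subset\Lambda_{\kappa'}\cup\{|t-1|\le\delta\eps\}\qquad\text{for all }0<\eps\le\pi.\label{inc}
\end{equation}

{\em Step 1: values near the curve.} Let $\zeta=e^{\rho+i\theta}\in\Lambda_{\kappa_0}$, $\lambda=a(\zeta)$, and $\eps=\an\theta$. Then $|\lambda|\asymp\eps^p$. Fix $\delta$ so small that $|t-1|\le\delta\eps$ implies $|a(t)|\le|\lambda|/2$ and $|t-\zeta|\gtrsim\eps$. Fix $\kappa\le\kappa_0$ such that (\ref{inc}) holds with $\kappa'=\kappa_0$. Then $c_\zeta$ has no zeros in $\cR(\kappa,\eps)$. By Lemma \ref{L3} it is of the form (\ref{c}) with $\gamma=0$.

We check (\ref{H1}). For $|t-1|\ge\delta\eps$, Lemma \ref{L3} gives $|h'|\lesssim1/|t-1|$, which suffices. For $|t-1|\le\delta\eps$,
\[|h'(t)|=\left|\frac1t+\frac{a'(t)}{a(t)-\lambda}+\frac1{\zeta-t}\right|
\lesssim\frac{|t-1|^{p-1}}{\eps^p}+\frac1\eps\lesssim\frac{|t-1|^{\sigma-1}}{\eps^\sigma}.\]
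On the segments,
\begin{equation}
J=\frac{[a]}{\lambda-a^\low}.\label{J}
\end{equation}
Hence (\ref{ja}) gives (\ref{H2}) with $\omega=K/\lambda$.

Now let $\zeta=e^{iw}\in\Lambda_\kappa$. The distance of $\zeta$ from $\Sigma_\pm$ is $\gtrsim\eps$, so Theorem \ref{T1} applies with $z=\zeta$. Put $m=N\eps$ and
\[\Phi(w)=(p+1)\log N+\log S(\zeta).\]
The functions $\log U_\zeta(\zeta)$, $\arg a(\zeta)$, and $\arg(1-\zeta)$ are bounded on the lens. Thus
\begin{equation}
\Phi(w)=(p+1)\log m+O(1).\label{Phi}
\end{equation}
For $m\ge m_0$, Lemma \ref{L1}(b) shows that $\det T_n(a-a(\zeta))$ is a nonvanishing analytic multiple of the analytic function $\Xi(w)=c_+(\zeta)x(\zeta)$, where $c_+$ and $x$ belong to $c_\zeta$. By (\ref{xz}),
\begin{equation}
\Xi(w)=1+O(m^{-\sigma})-e^{iNw-\Phi(w)}\big(1+O(m^{-\sigma})\big).\label{Xi}
\end{equation}

{\em Step 2: the zeros of $\Xi$.} Put $w_j^0=\theta_j+\Phi(\theta_j)/(iN)$, and let $m_j\ge j_0$ with $j_0$ large. By (\ref{Phi}) and Cauchy's estimate, $\Phi'=O(N/m_j)$ on a disk about $\theta_j$ of radius $\asymp m_j/N$. Hence
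\begin{equation}
\Phi(w)-\Phi(\theta_j)=O\Big(\frac{\log m_j}{m_j}\Big)\quad\text{whenever}\quad w-\theta_j=O\Big(\frac{\log m_j}{N}\Big).\label{var}
\end{equation}
So $\Xi(w)=1-e^{iN(w-w_j^0)}+O(m_j^{-\sigma})$ on the disk $|w-w_j^0|\le1/N$. By Rouch\'e's theorem, $\Xi$ has exactly one zero $w_j$ in this disk. It is simple, and $w_j=w_j^0+O(m_j^{-\sigma}/N)$. This is (\ref{main}) with $\zeta_j=e^{iw_j}$. Since $iNw_j-\Phi(w_j)=2\pi ij+O(m_j^{-\sigma})$, the $w_j$ are distinct. As $a$ is one-to-one and $a'\ne0$ on the lens, the $\lambda_j$ are distinct simple eigenvalues.

Conversely, let $\Xi(w)=0$ with $e^{iw}\in\Lambda_\kappa$ and $m$ large. By (\ref{Xi}),
\[iNw-\Phi(w)=2\pi ij+O(m^{-\sigma})\]
for some integer $j$. By (\ref{Phi}), $2\pi m_j=m+O(1)$ and $w-\theta_j=O((\log m)/N)$. Thus $j_0\le j\le N-j_0$, and (\ref{var}) puts $w$ in the disk about $w_j^0$. Therefore $w=w_j$. This shows that every eigenvalue in $a(\Lambda_\kappa)$ of modulus greater than $Cn^{-p}$ is one of the $\lambda_j$.

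{\em Step 3: all other values.} Let $\lambda\notin a(\Lambda_\kappa)$ and $0<|\lambda|\le\|a\|_\infty$. Put $\eps=\pi(|\lambda|/\|a\|_\infty)^{1/p}$. Each $t\in\Lambda_{\kappa/2}$ is the center of a disk in $\Lambda_\kappa$ of radius $\asymp|t-1|$, on which $a$ is univalent. Koebe's one-quarter theorem gives $|a(t)-\lambda|\gtrsim|t-1|^p\asymp|a(t)|$. It follows that
\[|a(t)-\lambda|\gtrsim(\eps+|t-1|)^p.\]
This inequality also holds for $|t-1|\le\delta\eps$ with a small $\delta$. By (\ref{inc}) it holds on $\cR(\kappa_1,\eps)$ for a fixed $\kappa_1>0$.

Let $c=a-\lambda$ if $\lambda$ is outside the curve and $c=t(a-\lambda)$ if it is inside. In both cases $c$ has winding number zero, and
\[|h'(t)|\lesssim1+\frac{|t-1|^{p-1}}{(\eps+|t-1|)^p}\lesssim\frac{|t-1|^{\sigma-1}}{\eps^\sigma}.\]
Formula (\ref{J}) again gives (\ref{H2}) with $\omega=K/\lambda$. Suppose $|\lambda|>Cn^{-p}$ with $C$ large, so that $n\eps$ is large. If $\lambda$ is outside the curve, then $T_n(a-\lambda)$ is invertible by Theorem \ref{T1}. If it is inside, then $x_n\ne0$ by (\ref{xn}), and $T_n(a-\lambda)$ is invertible by Lemma \ref{L1}(a).

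Finally, no eigenvalue has modulus greater than $\|a\|_\infty$. We have found $N-2j_0+1$ of the $n$ eigenvalues, so $2j_0-2$ remain. $\;\square$

\begin{cor}\label{C1}
Let $a$ be the symbol {\rm(\ref{FH})} with $\alpha>0$, $-1<\beta<0$, and $\alpha+\beta\notin\mathbf Z$. Then Theorem \ref{T2} holds with
\[p=2\alpha,\qquad K=-\frac{\Gamma(2\alpha+1)\sin\pi(\alpha+\beta)}{\pi},\]
and every $\sigma<1$ with $0<\sigma\le2\alpha$. In particular, {\rm(\ref{res})} holds. For each $\eta>0$, uniformly in $\eta n\le j\le(1-\eta)n$,
\[\lambda_j=a\big(n^{(2\alpha+1)/n}e^{2\pi ij/n}\big)+O(1/n).\]
\end{cor}

{\em Proof.} Condition (A1) holds with $A_\pm=e^{\mp i\pi\beta}$, which gives the value of $K$. The argument of $A(\theta)$ decreases strictly, by $2\pi|\beta|<2\pi$ in total, and $A'/A=\alpha\cot(\theta/2)+i\beta\ne0$. This gives (A2). The two formulas follow from (\ref{main}). $\;\square$

\medskip
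The range $0<\alpha<-\beta<1$ of the conjecture is the part $\alpha+\beta<0$ of the corollary. If $m_j=o(n)$, then (\ref{conj}) overestimates $\log|\zeta_j|$ by about $(2\alpha+1)\log(n/m_j)/n$, which is an unbounded multiple of the spacing $2\pi/n$. Some restriction on $\alpha+\beta$ is needed: for $\alpha+\beta=0$ the matrix is triangular and $1$ is its only eigenvalue.

\begin{exa}{\rm
Let $A$ be analytic near $[0,2\pi]$, let it satisfy (A2), and let $A'(0)\ne A'(2\pi)$, with both derivatives nonzero. Then $p=1$ and $K=(A'(2\pi)-A'(0))/(2\pi)$. Thus Theorem \ref{T2} covers analytic loops with one corner. For the matrices (\ref{T4}) we get $K=1/(\pi\sqrt2)$ and $\lambda_j=a(m_j^{2/n}e^{2\pi ij/n+O(1/n)})$. $\;\square$}
\end{exa}

\begin{exa}{\rm
If $\beta=\alpha-1$, then $a(t)=-t^{-1}(1-t)^{2\alpha}$ and $c_\zeta$ is analytic in the disk. Hence $h_-=0$ and $U_\zeta(\zeta)=c_\zeta(\zeta)/c_\zeta(1)$, so that
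\[S(\zeta)=-\frac{a(\zeta)^2}{K\zeta a'(\zeta)}.\]
This is the Hessenberg case of \cite{BBG}. For other $\beta$, the integral in (\ref{U}) supplies the term that comes from the upper diagonals. $\;\square$}
\end{exa}

We now prove the two-term form of the eigenvectors.

\begin{thm}\label{T3}
In the setting of Theorem \ref{T2}, let $\eps_j=m_j/N$ and let $c_+$ be the factor of $c_{\zeta_j}$. Put
\[Q_j=\frac{K\zeta_j\,c_+(\zeta_j)}{\lambda_j(\zeta_j-1)\,c_+(1)}.\]
Then $|Q_j|\asymp\eps_j^{-p-1}$, and $\lambda_j$ has an eigenvector $(v_k)_{k=0}^{n-1}$ with
\[v_k=\zeta_j^{-k}+\frac{Q_j}{k^{p+1}}
+O\left(\frac1{(k\eps_j)^{p+1+\sigma}}+\frac1{m_j^{p+1}((n-k)\eps_j)^p}\right)\]
uniformly for $1/\eps_j\le k\le n-1/\eps_j$.
\end{thm}

{\em Proof.} Write $\zeta=\zeta_j$ and $\lambda=\lambda_j$, and use the notation of Step 1. Then $\eps\asymp\eps_j$, and $|\zeta|>1$ because $j_0$ is large. Let $F=c_+(1)/c_+$. By (\ref{Hol}), $\log F$ and $\log(FU)$ are $O((|t-1|/\eps)^\sigma)$. This gives the order of $Q_j$. By Lemma \ref{L1}(b) and (\ref{col}), an eigenvector is given by
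\[F(\zeta)\ph(\zeta)\,v_k=\frac1{2\pi i}\int_\bT\frac{t^{-k-1}F\ph}{1-t/\zeta}\,dt
+\frac1{2\pi i}\int_\bT\frac{t^{n-k}FU\psi}{1-t/\zeta}\,dt.\]

Move the first integral to $\Sigma_+$. The pole contributes $F(\zeta)\ph(\zeta)\zeta^{-k}$. On the segment $[F]=F^\up J$, so by (\ref{H2}) and (\ref{sup}) the segment contributes
\[\frac{K}{\lambda(1-1/\zeta)\,k^{p+1}}+O\big((k\eps)^{-p-1-\sigma}\big).\]
The curve contributes $O(e^{-\kappa k\eps})$, as in (\ref{cur}).

Move the second integral to $\Sigma_-$. There $|1-t/\zeta|\gtrsim\eps$, and $|\psi(t)|\lesssim\eps m^{-p-1}/(1-|t|)$ by (\ref{sys}) and (\ref{mass}). The function $FU=c_-(1)/c_-$ has jump $O((\rho/\eps)^p)$ at $e^{-\rho}$. So this integral is at most a constant times
\[m^{-p-1}\left(\int_0^\infty(\rho/\eps)^pe^{-(n-k)\rho}\,\frac{d\rho}\rho+e^{-\kappa(n-k)\eps}\right)
\lesssim\frac{m^{-p-1}}{((n-k)\eps)^p}.\]
It remains to divide by $F(\zeta)\ph(\zeta)$ and to recall that $\ph(\zeta)=1+O(m^{-2p})$. $\;\square$

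\section{The jump singularity}\label{S5}

Now suppose that $A(w)=a(e^{iw})$ is analytic near $[0,2\pi]$ and $A(0)\ne A(2\pi)$. Let $I\subset(0,2\pi)$ be a compact interval. Assume that, for each $\theta\in I$, we have $A'(\theta)\ne0$ and the value $A(\theta)$ is taken only once on $[0,2\pi]$.

For $w$ near $I$ and $\zeta=e^{iw}$, the function $c_\zeta$ of (\ref{cz}) then has no zeros in a fixed slit annulus $\cR$ given by $|\rho|\le\kappa$. Let $2\pi i\gamma(\zeta)$ be the increment of $\log c_\zeta(e^{i\theta})$ over $[0,2\pi]$. Since
\[e^{2\pi i\gamma(\zeta)}=\frac{A(2\pi)-a(\zeta)}{A(0)-a(\zeta)},\]
we have $\gamma(\zeta)\ne0$. We assume that $|\Ret\gamma(e^{i\theta})|<1/2$ for $\theta\in I$. In geometric terms, close the curve by the chord $[A(2\pi),A(0)]$. The assumption says that the chord misses the arc $A(I)$ and that the winding number is zero immediately to the left of this arc. If it is zero on the right, we transpose.

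Thus $c_\zeta$ has the form (\ref{c}), with $h$ Lipschitz on $\bT$. Define $U_\zeta$ by (\ref{U}), and put
\[\Phi(w)=\big(1-2\gamma(\zeta)\big)\log N+\log\frac{\Gamma(\gamma(\zeta))\,(1-\zeta)}{\Gamma(1-\gamma(\zeta))\,U_\zeta(\zeta)},\]
with a fixed branch of the last logarithm.

\begin{thm}\label{T4j}
Let $0<\sigma<1$. For all large $n$ and every $j$ with $\theta_j\in I$, the matrix $T_n(a)$ has an algebraically simple eigenvalue $a(\zeta_j)$ with
\[\zeta_j=\exp\left(i\theta_j+\frac{\Phi(\theta_j)}N+O(N^{-1-\sigma})\right),\]
uniformly in $j$. These eigenvalues are distinct. If $I'$ is a compact subinterval of the interior of $I$, then some neighborhood of $A(I')$, independent of $n$, contains no other eigenvalues.
\end{thm}

The equations (\ref{sys}) are no longer a contraction. We replace that argument by two known facts.

The first is Gohberg's theorem \cite[Corollary 2.19]{BS}. Let $c$ be piecewise continuous, and suppose its range, completed by chords at the jumps, avoids the origin and has winding number zero. Then $T_N(c)$ is invertible for large $N$ and the inverses are bounded in norm. This applies to (\ref{c}).

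The second is the corner entry for the pure jump $(-t)^\gamma=(1-1/t)^{-\gamma}(1-t)^\gamma$. By \cite[Theorem 4.1 and its proof]{BFGM}, which rests on the Duduchava-Roch formula, the lower left entry of $T_N^{-1}((-t)^\gamma)$ is
\begin{equation}
X^0=\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}\,\frac{\Gamma(n+\gamma)\Gamma(N+\gamma)}{\Gamma(N)^2}
=\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}N^{2\gamma-1}\big(1+O(1/N)\big).\label{X0}
\end{equation}

{\em Proof of Theorem \ref{T4j}.} Let $w$ range over a small compact neighborhood of $I$ on which $A$ is one-to-one, $A'\ne0$, $|{\rm Im}\,w|\le\kappa/2$, and $|\Ret\gamma|<1/2$. Write $c=c_\zeta$ and $b=\Ret\gamma(\zeta)$. All estimates below are uniform in $w$. For the norms $\|T_N^{-1}(c)\|$ this follows from Gohberg's theorem and compactness, because $c_\zeta$ depends continuously on $\zeta$ in $L^\infty$.

We first derive rough bounds. Let $x=T_N^{-1}(c)e_0$, and let $P_N$ be the projection onto the powers $t^0,\ldots,t^n$. Since $c\,c_+^{-1}=c_-$, we have
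\[x-P_Nc_+^{-1}=T_N^{-1}(c)P_N\,c\,(c_+^{-1}-P_Nc_+^{-1}).\]
Moving Cauchy's integral to $\Sigma_+$ shows that the $k$th coefficient of $c_+^{-1}$ is $O(k^{b-1})$. Hence $\|x-c_+^{-1}\|_2\lesssim N^{b-1/2}$. The identity $c(x-c_+^{-1})=(y_--c_-)+t^Ny_+$ is an orthogonal decomposition. So $y_--c_-$ and $y_+$ have $L^2$ norms $O(N^{b-1/2})$. By the pointwise bound for $H^2$ functions, on the segments
\begin{equation}
|\ph(e^\rho)|\lesssim1+(N\rho)^{b-1/2},\qquad|\psi(e^{-\rho})|\lesssim N^{b-1/2}\rho^{-b-1/2}.\label{rough}
\end{equation}
On the circles $|t|=e^{\pm\kappa}$ the functions $\ph$ and $\psi$, respectively, are bounded, and the measures are exponentially small. These circles contribute $O(e^{-\kappa N})$ to every integral below.

Mark by a superscript $0$ the objects that belong to the pure jump $(-t)^\gamma$. They satisfy the same bounds. By Privalov's theorem, $U=U^0(1+O(|t-1|^\sigma))$ in $\cR$. Thus, on the segments, with $t=e^{\pm\rho}$,
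\begin{equation}
|d\mu_\pm|\lesssim\rho^{\mp2b}e^{-n\rho}d\rho,\qquad
|d\mu_\pm-d\mu_\pm^0|\lesssim\rho^{\sigma\mp2b}e^{-n\rho}d\rho.\label{dif}
\end{equation}

Next we compare the corner entries. Put $X=u_0x_n=\int\ph\,d\mu_+$. Integrate the first equation of (\ref{sys}) against $\ph^0d\mu_+^0$, and use the second equation for $\psi^0$. Then do the same with the two symbols interchanged. The result is
\[\int\ph\ph^0d\mu_+^0=X^0+\int\psi\psi^0d\mu_-,\qquad
\int\ph\ph^0d\mu_+=X+\int\psi\psi^0d\mu_-^0.\]
Fubini's theorem applies here. Indeed, for fixed $N$ the functions $\ph$ and $\psi$ are $O(\rho^b)$ and $O(\rho^{-b})$ up to logarithmic factors, so the double integrals are dominated near the origin by $\rho^{-b}\rho'^{\,b}/(\rho+\rho')$ times logarithms. Subtracting, we obtain
\[X-X^0=\int\ph\ph^0\,d(\mu_+-\mu_+^0)+\int\psi\psi^0\,d(\mu_--\mu_-^0).\]
By (\ref{rough}) and (\ref{dif}), the right side is at most a constant times
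\[\int_0^\infty\big(\rho^{\sigma-2b}+N^{2b-1}\rho^{\sigma-1}\big)e^{-n\rho}d\rho\lesssim N^{2b-1-\sigma}.\]
Hence $X=X^0(1+O(N^{-\sigma}))$ by (\ref{X0}).

The point $\zeta$ stays away from $\Sigma_\pm$. So (\ref{sys}), (\ref{rough}), and (\ref{dif}) give
\[\ph(\zeta)=1+O(1/N),\qquad\psi(\zeta)=-\frac X{1-\zeta}+O(N^{2b-2}).\]
By (\ref{col}) and (\ref{X0}), the function $\Xi(w)=c_+(\zeta)x(\zeta)$ satisfies (\ref{Xi}) with $m=N$ and the present $\Phi$. By Lemma \ref{L1}(b), its zeros correspond to the eigenvalues, with multiplicities. Now $\Phi$ and $\Phi'$ are $O(\log N)$. Therefore $\Phi(w)-\Phi(\theta_j)=O((\log N)^2/N)$ whenever $w-\theta_j=O((\log N)/N)$. With this in place of (\ref{var}), Step 2 of the proof of Theorem \ref{T2} yields all the assertions. $\;\square$

\begin{exa}{\rm
Let $a(t)=(-t)^\beta$ with $-1<\beta<0$. Its range is an arc of the unit circle. For $\zeta=e^{i\theta}$, the value $c_\zeta(e^{i\theta'})$ is a constant multiple of
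\[e^{i(1+\beta)\theta'/2}\,\frac{\sin(\beta(\theta'-\theta)/2)}{\sin((\theta'-\theta)/2)}.\]
Hence
\[\gamma(e^{i\theta})=\frac{1+\beta}2+\frac1{2\pi i}\log\frac{\sin(\beta(\pi-\theta/2))}{\sin(\beta\theta/2)},\]
and Theorem \ref{T4j} applies to every compact $I\subset(0,2\pi)$. As $|a(\zeta)|=|\zeta|^\beta$, the inner eigenvalues have modulus
\[1-\beta^2\,\frac{\log n}n+O\Big(\frac1n\Big).\]
This fits the known order $n^{-\beta^2}$ of the determinant. $\;\square$}
\end{exa}

Some cases are not covered. Theorem \ref{T2} bounds the $2j_0-2$ smallest eigenvalues but does not give their asymptotics, and Theorem \ref{T4j} does not reach the ends of the arc. We have also left aside the unbounded symbols (\ref{FH}) with $\alpha<0$ and symbols with several singular points.

\end{document}
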